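\documentclass[aps,a4paper,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\gev}{\,\text{GeV}}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Confining the zeros of the pion electromagnetic form factor to the resonance region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeros of the pion form factor $F(t)$ have so far been excluded only from bounded domains of the complex plane. We exclude them from the complement of a bounded domain. The input consists of the elastic phase, an integral of the modulus measured between the $\omega\pi$ threshold and 3 GeV, the asymptotic behavior in QCD, and one qualitative assumption: above 3 GeV the real part of $F$ has the sign predicted by perturbation theory. It follows that $F$ is positive on the whole spacelike axis and that any zero must satisfy $|t|<13\gev^2$ and $|\arg t|<32^\circ$. The allowed domain is found in closed form, is optimal for this input, and stays bounded if the sign is assumed only above 6 GeV. If the sign assumption is replaced by a conservative bound on the high-energy modulus, spacelike zeros are still excluded for $-t<12\gev^2$. The confinement of the zeros also constrains the Taylor coefficients at $t=0$. For $\la r_\pi^2\ra=(0.435\pm0.005)\,{\rm fm}^2$ and the central elastic phase we find, without spacelike data, $3.77\gev^{-4}\lesssim c\lesssim3.94\gev^{-4}$ and $9.93\gev^{-6}\lesssim d\lesssim10.35\gev^{-6}$.
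\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The electromagnetic form factor of the pion is a real analytic function $F(t)$ in the plane cut along $t\ge t_+=4M_\pi^2$. Near the origin it has the expansion
\beq\label{eq:taylor}
F(t)=1+\frac16\la r_\pi^2\ra t+ct^2+dt^3+\cdots,
\eeq
while at large momenta perturbative QCD \cite{pQCD} gives
\beq\label{eq:qcd}
-t\ln(-t)\,F(t)\to C>0,\qquad |t|\to\infty .
\eeq
As is customary \cite{Leutwyler,RASP}, we take (\ref{eq:qcd}) to hold uniformly in all directions. We shall not need the value of $C$. We also take $F$ to be locally H\"older continuous up to each edge of the cut, and we work in the isospin limit.

Whether $F$ has zeros is an old question, studied with sum rules for the modulus \cite{sumrules,Leutwyler} and with the extremal methods of Raszillier, Schmidt and Sabba-Stefanescu (see the references in \cite{ACI}). It has become a practical one. The absence of zeros is assumed in the reconstruction of the phase from the modulus \cite{RASP}, it removes the largest systematic error of the dispersive fits used for the muon $g-2$ \cite{LS}, and it is imposed in recent fits to $\tau$ decays \cite{HNR}. Fits which turn out to have no zeros \cite{Leutwyler,PINN} support this hypothesis without establishing it.

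The results that do not depend on a parametrization cover only a part of the plane. Using the formalism of \cite{IC}, Ananthanarayan, Caprini and Imsong \cite{ACI} obtained
\beq\label{eq:old}
3.75\gev^{-4}\lesssim c\lesssim3.98\gev^{-4},\qquad 9.91\gev^{-6}\lesssim d\lesssim10.45\gev^{-6},
\eeq
and a zero-free domain around the origin. For simple real zeros this domain ends at $t=-4.46\gev^2$ once the error of their spacelike input is included. The same authors later bounded $F$ on the spacelike axis for $-t\lesssim10\gev^2$ \cite{ACI2}, and the analysis of $c$ and $d$ was extended in \cite{ACDI}. Further excluded regions were found in \cite{RASP} from the effect of a zero on the modulus representation. Leutwyler \cite{Leutwyler} remarked that experiment cannot rule out distant zeros, and expected asymptotic freedom to do so. However, (\ref{eq:qcd}) excludes them only beyond an unknown radius, and the modulus measured near 4 GeV \cite{Seth} is still several times larger than the leading asymptotic prediction.

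In the present paper we close the gap between low and asymptotic momenta. Our first two inputs are of the usual kind. The Fermi-Watson theorem gives, modulo $\pi$,
\beq\label{eq:watson}
\arg F(t+i0)=\delta_1^1(t),\qquad t_+\le t\le\tin=(M_\omega+M_\pi)^2,
\eeq
where $\delta_1^1$ is the $P$-wave phase shift of $\pi\pi$ scattering. The modulus enters through an integral over a {\em finite} interval,
\beq\label{eq:L2}
\frac1\pi\int_{\tin}^{\Lambda^2}\frac{dt}{t^\nu}\,|F(t)|^2\le I .
\eeq

The third input replaces the usual model for the modulus at high energies. Suppose that $F(t+i0)\neq0$ for $t\ge\Lambda^2$, and let $\varphi(t)$ be its continuous phase there, normalized according to (\ref{eq:qcd}) by $\varphi(\infty)=\pi$. We assume
\beq\label{eq:sign}
\varphi(t)\ge\varphi_0,\qquad t\ge\Lambda^2,
\eeq
for some $\varphi_0\in[0,\pi]$. This holds with $\varphi_0=\pi/2$ if $\re F<0$ above $\Lambda^2$, and with $\varphi_0=0$ if $F$ merely avoids the half-line $[0,\infty)$. The leading perturbative phase is larger than $\pi$, by about $\pi/\ln(t/\Lambda^2_{\rm QCD})$. Condition (\ref{eq:sign}) is a theoretical assumption, but it says nothing about the size of $F$.

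The phase between $\tin$ and $\Lambda^2$ is left completely free and may wind any number of times. This distinguishes our argument from those based on the argument principle \cite{AM,RASP,RP}, which count the zeros when the variation of the phase along the whole cut is known. It was noted in \cite{AM}, for scalar form factors, that a limit on the increase of the phase at high energies then amounts to the absence of zeros.

Section \ref{sec:method} contains the basic inequality and the proof that it is optimal, and Sec.~\ref{sec:exp} the numerical input. The zeros are located in Sec.~\ref{sec:zeros}, and the consequences for $c$ and $d$ are derived in Sec.~\ref{sec:cd}. We conclude in Sec.~\ref{sec:conclusion}.

\section{Basic formulae}\label{sec:method}

The idea is to remove both the elastic cut and the cut above $\Lambda^2$, so that $t=\infty$ becomes an interior point of the analyticity domain. The function
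\beq\label{eq:map}
t(z)=\frac{\bar t\,z}{(z+q)(1+qz)},\qquad
q=\frac{\Lambda-\sqrt{\tin}}{\Lambda+\sqrt{\tin}}\equiv e^{-G},\qquad \bar t=\tin(1+q)^2,
\eeq
maps the unit disk onto the Riemann sphere slit along $[\tin,\Lambda^2]$, with the upper half-disk going to the upper half-plane. The segments $(-1,-q)$, $(-q,0)$ and $(0,1)$ correspond to $t>\Lambda^2$, $t<0$ and $0<t<\tin$, respectively. For $z=e^{-s+i\theta}$ we have
\beq\label{eq:ellipse}
\frac1t=h\,[\cosh G+\cos(\theta+is)],\qquad h=\frac12\Big(\frac1{\tin}-\frac1{\Lambda^2}\Big).
\eeq
The mapping used in \cite{ACI} is the case $q=1$.

Let $\eta(x)$, for $-1<x<1$, be equal to $\delta_1^1$ on the image of the elastic cut, to $\varphi$ on $(-1,-q)$, and to zero elsewhere. We define
\beq\label{eq:Phi}
\Phi(z)=\exp\left[\frac1\pi\int_{-1}^1dx\,\eta(x)\Big(\frac1{x-z}-\frac1{x-1/z}\Big)\right].
\eeq
This function has the phase $\eta(x)$ at $z=x+i0$. It has unit modulus on $|z|=1$, where the kernel is imaginary. Near $z=\pm1$ the endpoint logarithms of the two Cauchy integrals cancel, so $\ln\Phi$ stays bounded. At the origin,
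\beq\label{eq:Phi0}
\ln\Phi(0)=E-G\,\frac{\bar\varphi}{\pi},\qquad
E=\frac{\sqrt{\tin}}{\pi}\int_{t_+}^{\tin}\frac{\delta_1^1(t)\,dt}{t\sqrt{(\tin-t)(1-t/\Lambda^2)}},\qquad
\bar\varphi=\frac1G\int_0^G ds\,\varphi\big(t(-e^{-s})\big).
\eeq
Condition (\ref{eq:sign}) will be used only through $\bar\varphi\ge\varphi_0$.

The ratio $f(z)=F(t(z))/\Phi(z)$ is real on the real diameter. By the reflection principle it is analytic in the disk, except possibly at $z=-q$, which is the point $t=\infty$. Near that point $F$ has no zeros and a bounded phase, by (\ref{eq:qcd}). The phase of $\Phi$ is bounded too, since it is a sum of two Poisson integrals of the bounded function $\eta$. Hence ${\rm Im}\ln f$ is bounded in an upper half-neighborhood of $-q$, and it vanishes on the real axis on both sides. By reflection, $\ln f$ extends to a punctured neighborhood of $-q$ with a bounded imaginary part, so the singularity is removable.

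Thus $f$ is analytic and bounded in the disk, it has the same zeros as $F$, and $|f|=|F|$ on the circle. We write the zeros, repeated according to multiplicity, as $z_j=e^{-s_j+i\theta_j}$, and denote by $\la\cdots\ra$ the average over the circle. Since $f(0)=1/\Phi(0)$, Jensen's inequality for bounded analytic functions \cite{Duren} reads
\beq\label{eq:jensen}
\sum_js_j\le\ln\Phi(0)+\la\ln|F|\ra .
\eeq

To bound the last term we introduce the outer function with $|w|^2=t^{-\nu}|dt/d\theta|$ on the circle,
\beq\label{eq:w}
w(z)=\sqrt{q\,\bar t^{\,1-\nu}(1-z^2)}\;(1+qz)^{\nu-2}.
\eeq
Condition (\ref{eq:L2}) becomes $\la|wF|^2\ra\le I$, and the concavity of the logarithm gives $\la\ln|F|\ra\le\frac12\ln I-\ln w(0)$. We arrive at the basic inequality
\beq\label{eq:main}
\sum_js_j\le S(\bar\varphi),\qquad
S(\bar\varphi)=E+\frac12\ln\big(I\,\bar t^{\,\nu-1}\big)+G\Big(\frac12-\frac{\bar\varphi}{\pi}\Big).
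\eeq

For $q=1$ a distant zero contributes almost nothing to $\sum_j s_j$. For $q<1$ its contribution tends instead to $G>0$. Moreover, such zeros do not occur alone. The nonreal zeros form conjugate pairs. The number of spacelike zeros is even, because $F$ is positive both at $t=0$ and at large negative $t$, and each of them has $s_j>G$.

Set $S=S(\varphi_0)$. If $S<2G$, then (\ref{eq:main}) forbids spacelike zeros and requires $s_j\le S/2$ for the nonreal ones. By (\ref{eq:ellipse}), the latter condition places $1/t$ in an ellipse with center $h\cosh G$ and semi-axes $h\cosh(S/2)$ and $h\sinh(S/2)$. This ellipse has the foci $1/\tin$ and $1/\Lambda^2$, and lies in the right half-plane. We have proved the following statement.

{\em If (\ref{eq:qcd}) and (\ref{eq:watson})--(\ref{eq:sign}) hold and $S<2G$, then $F(t)>0$ for all $t\le0$, and every nonreal zero lies in the bounded oval}
\beq\label{eq:oval}
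\Lambda^2|t-\tin|+\tin|t-\Lambda^2|\le(\Lambda^2-\tin)\,|t|\cosh(S/2).
\eeq
A zero on $(0,\tin)$ must have $s_j\le S$. From the vertices of the ellipses and the tangents drawn from the origin, all the zeros therefore satisfy $t_{\min}\le|t|\le t_{\max}$ and $|\arg t|\le\alpha<\pi/2$, where
\beq\label{eq:tmax}
t_{\min}=\frac1{h[\cosh G+\cosh S]},\qquad
t_{\max}=\frac1{h[\cosh G-\cosh(S/2)]},\qquad
\sin\alpha=\frac{\sinh(S/2)}{\sinh G}.
\eeq

The oval cannot be made smaller with this input. Take a nonreal $z_0$ with $|z_0|=e^{-s_0}$ and $2s_0<S$. Choose a smooth phase $\varphi$ with values in $(\varphi_0,3\pi/2)$, equal to the phase of $1/[-t\ln(-t)]$ at very large $t$. We can make $\bar\varphi$ so close to $\varphi_0$ that $2s_0<S(\bar\varphi)$. For $0<r<1$ define
\beq\label{eq:extremal}
F(t(z))=\frac{w(0)\,e^{2s_0}}{\Phi(0)}\,\frac{\Phi(z)B(z)}{w(rz)},\qquad
B(z)=\frac{(z-z_0)(z-z_0^*)}{(1-z_0^*z)(1-z_0z)} .
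\eeq
This function has $F(0)=1$, satisfies (\ref{eq:watson}) and (\ref{eq:sign}), and vanishes at $z_0$. The reflection argument given above, applied to $-t\ln(-t)\,\Phi$, shows that it satisfies (\ref{eq:qcd}) with some $C>0$. As $r\to1$, the integral in (\ref{eq:L2}) tends by dominated convergence to $I\exp[4s_0-2S(\bar\varphi)]<I$. So every nonreal interior point of (\ref{eq:oval}) is a zero of an admissible function. If $S>2G$, the same construction with $z_0$ just to the right of $-q$ produces a double spacelike zero. The threshold $2G$ is therefore also sharp.

Finally, some information like (\ref{eq:sign}) is indispensable. Take $q=1$ and multiply any form factor by $B(z)/B(0)$. This preserves $F(0)$, the elastic phase and the form of (\ref{eq:qcd}). As $t(z_0)\to\infty$, the factor tends to 1 uniformly on compact subsets of the disk, and its modulus on the circle, $|z_0|^{-2}$, also tends to 1. Suppose the original function lies strictly within the errors of the modulus data, the radius and a finite number of spacelike values. Then so does the new one, for every sufficiently distant $t(z_0)$. Any zero-free domain derived from such input is necessarily bounded.

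\section{Experimental input}\label{sec:exp}

We use $\sqrt{\tin}=0.917\gev$ and $M_\pi=0.13957\gev$. To allow a direct comparison with \cite{ACI}, we adopt the same phase shift \cite{KPY},
\beq\label{eq:delta}
\cot\delta_1^1=\frac{\sqrt t}{2k_\pi^3}(M_\rho^2-t)\left(\frac{2M_\pi^3}{M_\rho^2\sqrt t}+B_0+B_1\frac{\sqrt t-\sqrt{t_0-t}}{\sqrt t+\sqrt{t_0-t}}\right),
\eeq
with $k_\pi^2=t/4-M_\pi^2$, $\sqrt{t_0}=1.05\gev$, $M_\rho=0.7736(9)\gev$, $B_0=1.055(11)$ and $B_1=0.15(5)$. It enters only through the moments
\beq\label{eq:Pm}
P_m=\frac{\sqrt{\tin}}{\pi}\int_{t_+}^{\tin}\frac{\delta_1^1(t)\,dt}{t^{m+1}\sqrt{\tin-t}} .
\eeq

We evaluated these by hand in the variable $k=\sqrt{\tin-t}$. At $k=0,0.1,\dots,0.8\gev$ the phase is $145.9^\circ$, $145.1^\circ$, $142.4^\circ$, $136.3^\circ$, $122.2^\circ$, $86.1^\circ$, $36.5^\circ$, $13.1^\circ$ and $3.39^\circ$. We used Simpson's rule with step $0.05\gev$ up to $k=0.8\gev$, and a Gauss rule in the pion velocity for the remaining piece near threshold. In GeV units,
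\beq\label{eq:Pnum}
P_0=1.096,\qquad P_1=1.669,\qquad P_2=2.942,\qquad P_3=7.02 .
\eeq

Only $P_0$ is needed for the zeros, and there we use the upper bounds
\beq\label{eq:Ebound}
P_0\le1.12,\qquad E\le\frac{1.12}{\sqrt{1-\tin/\Lambda^2}} .
\eeq
The margin allows the phase to be raised by 2\%, or by $1^\circ$, throughout the elastic region. This exceeds the effect of the errors in (\ref{eq:delta}).

For the modulus we use Table I of \cite{ACI2}, which gives the integrals $I_\nu=\pi^{-1}\int_{\tin}^\infty dt\,t^{-\nu}|F|^2$ in GeV units:
\beq\label{eq:Inum}
I_0=1.788\pm0.039,\qquad I_1=0.578\pm0.022,\qquad I_2=0.523\pm0.017 .
\eeq
They are based on the BABAR data \cite{BABAR} up to 3 GeV. Above that energy they use the deliberately large modulus
\beq\label{eq:tail}
M(t)=0.066\,\min(1,\;400\gev^2/t).
\eeq

We always add the error to the central value. For $\nu=1$ we may take $I=0.600$ in (\ref{eq:L2}). For $\nu=0$ we subtract the part of the model above $\Lambda^2$, which is $0.066^2(800\gev^2-\Lambda^2)/\pi$. For $\Lambda=3\gev$ this leaves $0.73\gev^2$, which we raise to $0.75\gev^2$ to cover the rounding of the number 0.066. With $\Lambda=3\gev$, condition (\ref{eq:L2}) rests on measurements alone. For larger $\Lambda$ it also uses (\ref{eq:tail}) as an upper bound between 3 GeV and $\Lambda$.

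\section{Domain where zeros are excluded}\label{sec:zeros}

For $\Lambda=3\gev$ we have $G=0.6315$, $\bar t=1.973\gev^2$, $h=0.5391\gev^{-2}$ and $E\le1.177$. With $\nu=0$ and $\varphi_0=\pi/2$, Eq.~(\ref{eq:main}) gives
\beq
S\le1.177+\frac12\ln\frac{0.75}{1.973}<0.70,
\eeq
far below $2G=1.263$. From (\ref{eq:tmax}) we obtain our main result. {\em If $\re F(t)<0$ for $\sqrt t\ge3\gev$, the form factor is positive on the entire spacelike axis, and it has no zeros outside the region}
\beq\label{eq:result}
0.753\gev^2<|t|<13\gev^2,\qquad|\arg t|<32^\circ .
\eeq
Neither the charge radius nor any spacelike measurement has been used.

Table \ref{table:zeros} shows how the result depends on the input. The first two rows require only that $F$ avoid the half-line $[0,\infty)$ above 3 GeV. The last two assume nothing about the inelastic phase below 6 and 8 GeV, respectively. In each case the whole half-plane $\re t\le0$ is free of zeros.

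\begin{table}[htb]
\caption{Upper bounds on $S$, and the limits (\ref{eq:tmax}) that follow from them. The integral $I$ is in GeV units.}
\label{table:zeros}
\renewcommand{\tabcolsep}{0.8pc}
\begin{tabular}{cccccccc}\hline
$\Lambda$ [GeV]&$\varphi_0$&$\nu$&$I$&$2G$&$S$&$t_{\max}$ [GeV$^2$]&$\alpha$\\\hline
3&0&1&0.60&1.263&1.24&242&$79^\circ$\\
3&0&0&0.75&1.263&1.01&25&$52^\circ$\\
3&$\pi/2$&0&0.75&1.263&0.70&13&$32^\circ$\\
6&$\pi/2$&0&0.79&0.616&0.56&206&$66^\circ$\\
8&$\pi$&0&0.83&0.461&0.43&500&$69^\circ$\\\hline
\end{tabular}
\end{table}

The inequality (\ref{eq:main}) can also be read without assuming (\ref{eq:sign}). By (\ref{eq:ellipse}), every point with $\re t\le0$ has $s>G$, so a zero there requires $S(\bar\varphi)>2G$. The second row of Table \ref{table:zeros} then gives $\bar\varphi<-0.4\pi$. Hence a zero anywhere in the left half-plane, however distant, has a strong effect on the timelike axis above 3 GeV: either $F$ vanishes there, or its phase increases by more than $250^\circ$.

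We next consider what can be excluded with no information at all on the inelastic phase, assuming instead $|F|\le M$ above 3 GeV. Inequality (\ref{eq:jensen}) holds also for $q=1$, where $\ln\Phi(0)=P_0$. With $t=\tin/\sin^2\chi$, the average over the circle is $(2/\pi)\int_0^{\pi/2}d\chi$. The region above 3 GeV is $\chi<\chi_0=0.3106$, and has the weight $\omega=2\chi_0/\pi=0.1978$. Applying the concavity of the logarithm only on the measured arc, with $\nu=0$ and $I=0.75\gev^2$, we find
\beq\label{eq:Sinf}
\sum_js_j\le S_\infty\equiv P_0+\frac{1-\omega}2\ln\frac{I}{(1-\omega)\tin}
+\frac1\pi\int_{\chi_0}^{\pi/2}d\chi\,\ln\frac{\sin^3\chi}{\cos\chi}
+\frac2\pi\int_0^{\chi_0}d\chi\,\ln M .
\eeq
Spacelike zeros are then excluded for $-t<\tin/\sinh^2(S_\infty/2)$. Nonreal zeros are excluded wherever $|t-\tin|+\tin>|t|\cosh(S_\infty/2)$.

For the model (\ref{eq:tail}) the last three terms in (\ref{eq:Sinf}) are $0.0425$, $-0.0497$ and $-0.5959$, so $S_\infty\le0.517$. There is thus no spacelike zero for $-t<12\gev^2$, compared with $4.46\gev^2$ in \cite{ACI}, and the domain free of complex zeros extends to $t\approx-50\gev^2$.

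The values of $t|F|$ measured at $t=14.2$ and $17.4\gev^2$ are about $0.92$ and $0.84\gev^2$ \cite{Seth}, and (\ref{eq:qcd}) predicts a further decrease. If one accepts $M(t)=1.2\gev^2/t$, the last term in (\ref{eq:Sinf}) becomes $-0.7897$ and $S_\infty\le0.324$. The two limits then move to $-31$ and $-127\gev^2$.

\section{Allowed ranges of $c$ and $d$}\label{sec:cd}

Zeros in the region (\ref{eq:result}) contribute with a definite sign to suitable combinations of the Taylor coefficients. We use this fact in the disk with $q=1$, together with the full integrals $I_1\le0.600$ and $I_2\le0.540\gev^{-2}$. For functions without any zeros, inequalities of this kind belong to the coefficient problem for nonvanishing Hardy-class functions \cite{HSZ}.

We define $L_m$ and $X_m$ by
\beq\label{eq:Lm}
\frac{\ln F(t)}{\sqrt{1-t/\tin}}=\sum_{m\ge1}L_mt^m,\qquad X_m=\tin^m\,(L_m-P_m).
\eeq
Then $L_1=\la r_\pi^2\ra/6$ and
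\beq\label{eq:cdL}
c=L_2+\frac{L_1^2}2-\frac{L_1}{2\tin},\qquad
d=L_3+\Big(L_1-\frac1{2\tin}\Big)L_2+\frac{L_1^3}6-\frac{L_1^2}{2\tin}-\frac{L_1}{8\tin^2}.
\eeq

Let $p(z)=\prod_i(1+e_iz)$, with $e_1=1$ and $-1<e_i\le1$, and set $y=\tin/t=(1+z)^2/(4z)$. The function
\beq\label{eq:Q}
Q(z)=p(z)p(1/z)=\sum_nQ_nz^n=\prod_i\big[(1-e_i)^2+4e_iy\big]=\sum_{m\ge1}\hat Q_my^m
\eeq
equals $|p|^2$ on the circle. Let $J$ be the constant term in the Laurent expansion of $Q\ln f$ at $z=0$. For $q=1$ we have $dz/z=dt/(t\sqrt{1-t/\tin})$ and $\ln\Phi=\sqrt{1-t/\tin}\,\sum_mP_mt^m$. Computing $J$ as a residue in the variable $t$ therefore gives $J=\sum_m\hat Q_mX_m$.

On the other hand, the bounded function $f$ is the product of an outer function, a singular inner function and a Blaschke product \cite{Duren}. The outer function contributes $\la Q\ln|F|\ra$ to $J$. The singular factor contributes a nonpositive amount, since $Q\ge0$ on the circle. The real part of the contribution of a zero $z_j$ is
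\beq\label{eq:zerocontr}
-Q_0s_j-2\sum_{n\ge1}Q_n\cos n\theta_j\,\frac{\sinh ns_j}{n}
=-\int_0^{s_j}d\sigma\,\re Q(e^{-\sigma+i\theta_j}).
\eeq

We now check that (\ref{eq:zerocontr}) is nonpositive for the five polynomials in Table \ref{table:ineq}. On the integration path $y=\cos^2[(\theta_j+i\sigma)/2]$, so
\beq
|y|=\frac{\cosh\sigma+\cos\theta_j}2,\qquad|\arg y|=2\arctan\Big(\tan\frac{|\theta_j|}2\tanh\frac\sigma2\Big).
\eeq
Both are nondecreasing in $\sigma$. By (\ref{eq:result}), we have $|y|<1.12$ and $|\arg y|<32^\circ$ on the whole path.

By symmetry take $\arg y\ge0$. A factor in (\ref{eq:Q}) with $e_i>0$ has an argument between 0 and $32^\circ$. For $e_i=1/6$ the factor is proportional to $1+0.96y$, and its argument is below $17^\circ$. For $e_i=-1/2$ the factor is $9/4-2y$, whose argument lies in $(-90^\circ,0]$ because $|y|<9/8$. In all five cases $-90^\circ<\arg Q<81^\circ$, so $\re Q\ge0$.

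It follows that $J\le\la Q\ln|F|\ra$, whatever the number of zeros. The concavity of the logarithm, used with the weight $Q/Q_0$, gives $\la Q\ln(|wF|^2/Q)\ra\le Q_0\ln(I_\nu/Q_0)$. Hence
\beq\label{eq:coef}
\sum_{m\ge1}\hat Q_mX_m\le\frac{Q_0}2\ln\frac{I_\nu}{Q_0}+\sum_{n\ge0}Q_n\ell_n,\qquad
\ln\frac{p(z)}{w(z)}=\sum_{n\ge0}\ell_nz^n,
\eeq
with $w$ given by (\ref{eq:w}) at $q=1$. For example, the second row of Table \ref{table:ineq} has $(Q_0,Q_1,Q_2)=(\frac32,\frac14,-\frac12)$ and $(\ell_0,\ell_1,\ell_2)=(0,\frac32,-\frac58)$, so its right-hand side is $\frac34\ln0.4+\frac{11}{16}$.

\begin{table}[htb]
\caption{Five cases of the inequality (\ref{eq:coef}).}
\label{table:ineq}
\renewcommand{\tabcolsep}{1pc}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcl}\hline
$p(z)$&$\nu$&Inequality\\\hline
$1+z$&1&$4X_1\le0.7961$\\
$(1+z)(1-z/2)$&1&$9X_1-8X_2\le0.0003$\\
$(1+z)(1-z/2)(1+z/10)$&1&$7.29X_1-2.88X_2-3.2X_3\le0.0850$\\
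$(1+z)^2$&2&$16X_2\le3.916$\\
$(1+z)^2(1+z/6)$&2&$\frac{100}9X_2+\frac{32}3X_3\le5.358$\\\hline
\end{tabular}
\end{table}

The first row gives $\la r_\pi^2\ra\lesssim0.445\,{\rm fm}^2$. For $c$ and $d$ we take the radius used in \cite{ACI}, $0.43\le\la r_\pi^2\ra/{\rm fm}^2\le0.44$, which means $1.8405\le L_1\gev^2\le1.8833$. At fixed radius, $d$ depends on $X_2$ and $X_3$ only through $X_3+\beta X_2$, where $\beta=\tin L_1-\frac12$ lies between 1.047 and 1.084. Since $\beta$ exceeds both $9/10$ and $25/24$, rows 2 and 3 bound this combination from below, and rows 4 and 5 bound it from above.

All the resulting limits increase with $L_1$, so it suffices to consider the two endpoints. At the lower one, $X_1=0.1442$, which gives $X_2\ge0.1622$ and $X_3+\beta X_2\ge0.3260$. At the upper one, $X_2\le0.2448$ and $X_3+\beta X_2\le0.5126$. Inserting these values and (\ref{eq:Pnum}) in (\ref{eq:cdL}), we obtain
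\beq\label{eq:cdnum}
3.77\gev^{-4}\lesssim c\lesssim3.94\gev^{-4},\qquad
9.93\gev^{-6}\lesssim d\lesssim10.35\gev^{-6}.
\eeq

These intervals lie inside (\ref{eq:old}) and are about a quarter shorter, although no spacelike value is used.\footnote{We computed (\ref{eq:Pnum}) directly from (\ref{eq:delta}). Converted to the conventions of \cite{ACI}, these moments reproduce the entries $g_0$ and $g_1$ of Table III there, but give $-0.092$ in place of $-0.0985$ for the constant in $g_2$. The difference corresponds to a shift of about $0.04\gev^{-4}$ in $c$. It does not affect the comparison of the widths.} The widths found in \cite{ACI} without spacelike input are $0.50\gev^{-4}$ and $1.10\gev^{-6}$. Part of the gain comes from using the two weights $1/t$ and $1/t^2$.

The limits of this section refer to the central phase shift. Rescaling it by 1\% moves the bound on the radius by $0.004\,{\rm fm}^2$, the limits on $c$ by at most $0.03\gev^{-4}$, and those on $d$ by at most $0.11\gev^{-6}$. When this is taken into account, the precision is comparable to that of \cite{ACDI}, where the modulus in the elastic region was used instead of the radius. We do not claim an improvement over that work, or over fits with specific parametrizations, for $c$ and $d$.

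\section{Discussion and conclusions}\label{sec:conclusion}

The elastic phase, the modulus and a finite number of spacelike measurements can exclude the zeros of the pion form factor only from a bounded domain. We have shown that a weak restriction on the phase at high energies excludes them from everything outside the oval (\ref{eq:oval}). The reason is that the measured modulus and the elastic phase leave too little room in (\ref{eq:main}) for even one distant pair of zeros. With the sign of $\re F$ fixed above 3 GeV, the available amount is 0.70, while such a pair needs 1.26. The integral (\ref{eq:L2}) would have to be three times larger to allow it.

This conclusion, and the ranges (\ref{eq:cdnum}), depend on the assumption (\ref{eq:sign}). For $\varphi_0<\pi$, the asymptotic law (\ref{eq:qcd}) guarantees that it holds above some energy. What we assume is that this energy is no higher than the values in Table \ref{table:zeros}. The bounded domains obtained from (\ref{eq:Sinf}) do not need this assumption.

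We have not shown that $F$ has no zeros at all, and the functions (\ref{eq:extremal}) show that our input cannot do so. For the analyses which assume the absence of zeros \cite{RASP,LS,HNR}, what remains to be tested is a neighborhood of the resonance region, where the modulus is accessible to experiment.

\end{document}
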